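\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathtt{P}}
\newcommand{\BB}{\mathtt{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ipd}{\mathbin{\lrcorner}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\title{Sharp continuity constants for Bogovski\u{\i} and regularized Poincar\'e integral operators in all degrees and Sobolev orders}
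\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be star shaped with respect to a ball $B$. We find the exact worst case order, in terms of $\diam(\Omega)/\diam(B)$ and $|\Omega|/|B|$, of the continuity constants from $W^{k,p}$ to $W^{k+1,p}$ of the regularized Poincar\'e and Bogovski\u{\i} operators. This is done for all form degrees, all integers $k\geq0$ and all $1<p<\infty$. In a range that includes every $L^2\to H^1$ estimate we also compute the constants on each individual domain, up to a factor that does not depend on the domain. Finally we show that, outside of the extreme degrees, no right inverse of the exterior derivative has a better worst case order, except at one critical exponent. There the integral operators lose a power of a logarithm, and we prove that other potentials do not.
\end{abstract}

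\section{Introduction}

On a bounded domain $\Omega\subset\R^n$, $n\geq2$, that is star shaped with respect to a ball $B$, the equation $\diff v=u$ for a closed $\ell$--form $u$ can be solved by averaging path integrals over $B$. This idea goes back to Bogovski\u{\i} \cite{Bo} for the divergence, and was developed for differential forms in \cite{MMM,CM}. It yields a Poincar\'e--type operator $\PP_\ell$, and a Bogovski\u{\i}--type operator $\BB_\ell$ which preserves homogeneous boundary conditions. Both gain one derivative. In applications, for instance to finite elements on general cells, one needs to know how their norms depend on the ratios
\[
 R=\frac{\diam(\Omega)}{\diam(B)},\qquad V=\frac{|\Omega|}{|B|}.
\]

For the divergence, that is for $\BB_n$, Galdi \cite{Ga} gives the bound $R^{n+1}$. In $L^2$, Dur\'an \cite{Du} lowered it to $RV^{\frac{n-2}{2(n-1)}}(\log V)^{\frac n{2(n-1)}}$. Guzm\'an and Salgado \cite{GS}, whose work is our starting point, treated both operators from $L^2$ to $H^1$ in every degree. They obtain the bound $R$ for $\PP_\ell$ if $2\ell>n$, and for $\BB_\ell$ if $2\ell<n+2$. In the remaining degrees their bounds are, respectively,
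\begin{equation}\label{eq:GS}
 R\,V^{\frac{n-2\ell}{2(n-\ell)}},\qquad R\,V^{\frac{2\ell-2-n}{2(\ell-1)}},
\end{equation}
times a power of $\log V$. They also outline a program for higher order norms. Higher order $L^2$ estimates for $\BB_n$ were later derived by Botti and Mascotto \cite{BM}.

One can also ask for the best constant among all right inverses. For the divergence in $L^2$ it is at most of order $R$ in the plane, by a theorem of Costabel and Dauge \cite{CD}; see \cite{Pa,Zs} for upper bounds in higher dimensions. The related problem in which only the $L^p$ norm of the potential is estimated is studied in \cite{CLV,Li}.

Our goal is to give sharp results for all $\ell$, all $k\geq0$ and all $1<p<\infty$. We consider the operators as maps from $W^{k,p}$ to $W^{k+1,p}$, with the top order seminorms. Their behavior is governed by one number, which is $\sigma=n/p-\ell-k$ for $\PP_\ell$ and $\sigma=\ell+k-n/p$ for $\BB_\ell$. Set
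\begin{equation}\label{eq:K}
 K_\sigma(R,V)=\begin{cases} R,&\sigma\leq1,\\ R\,(V/R)^{\frac{\sigma-1}{n-1}},&1\leq\sigma\leq n,\\ V^{\sigma/n},&\sigma\geq n.\end{cases}
\end{equation}
We prove three results.
\begin{enumerate}
\item The largest possible norm of either operator, for given $R$ and $V$, is of order $K_\sigma(R,V)$. The only exception is $\sigma=1$, with $p>2$ for $\PP_\ell$ or $p<2$ for $\BB_\ell$, where the order is exactly $R\,(\log(2+V/R))^{|1/2-1/p|}$. See Theorem~\ref{thm:sharp}. In particular, for $p=2$ and $k=0$ the bounds \eqref{eq:GS} are replaced by the optimal ones
\[
 R\,(V/R)^{\frac{(n-2\ell-2)_+}{2(n-1)}},\qquad R\,(V/R)^{\frac{(2\ell-2-n)_+}{2(n-1)}},
\]
with no logarithm.
\item On \emph{each} domain the norm is comparable to $R$ if $\sigma<1$, and also if $\sigma=1$ outside of the exception above. If $\sigma>1$, it is comparable to $R$ plus an explicit Carleson constant of the domain; here we take $k=0$ for $\BB_\ell$. See Theorem~\ref{thm:each}. This determines all the $L^2\to H^1$ constants of \cite{GS} on every star shaped domain.
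\item The best right inverse always has a constant of order at most $K_\sigma(R,V)$, with no logarithm. This cannot be improved for $2\leq\ell\leq n$ with boundary conditions, or for $2\leq\ell\leq n-1$ without them. See Theorem~\ref{thm:best}, and Remark~\ref{rem:extreme} for the other degrees.
\end{enumerate}

As in \cite{Du,GS}, we cut the path integral at its midpoint and use Minkowski's inequality on the nonsingular half. In place of their interpolation argument we use that this half averages over long tubes, and we compare the tubes with the width of $\Omega$ at each distance from $B$.

Section~\ref{sec:not} fixes the notation. The upper bounds are proved in Sections~\ref{sec:P} and~\ref{sec:B}, and the matching lower bounds in Section~\ref{sec:opt}. Section~\ref{sec:each} deals with individual domains, and Section~\ref{sec:best} with arbitrary right inverses.

\section{Notation and preliminaries}\label{sec:not}

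Throughout, $n\geq2$, $\ell\in\{1,\dots,n\}$, $k\in\mathbb N_0$ and $1<p<\infty$. We write $B_r=B(0,r)$, $x=(x',x_n)$, $\jb x=(1+|x|^2)^{1/2}$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$. The seminorm $|u|_{k,p}$ is the $L^p$ norm of $\nabla^ku$ over the domain of $u$. Elements of $W^{k,p}_0(\Omega)$, which is $L^p(\Omega)$ if $k=0$, are extended by zero. By $M$ we denote the Hardy--Littlewood maximal operator. For the inequalities of Littlewood--Paley, Fefferman--Stein and Khintchine, and for Mikhlin's theorem, we refer to \cite{Gr}.

All our estimates are invariant under translations and dilations, so we take $B=B_1$. We fix a real valued $\theta\in C_0^\infty(B)$ with $\int\theta=1$. The constants implied by $\lesssim$ and $\approx$ depend only on $n$, $k$, $p$ and bounds for finitely many derivatives of $\theta$. The domain $\Omega$ is always bounded and star shaped with respect to $B$. It is then Lipschitz, and
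\begin{equation}\label{eq:star}
 sy+(1-s)z\in\Omega\qquad\text{for } y\in\overline\Omega,\ z\in B,\ 0\leq s<1.
\end{equation}
For $1\leq R\leq V\leq R^n$ let $\calS(R,V)$ be the class of such domains with $\diam(\Omega)\leq2R$ and $|\Omega|\leq V|B|$. Since $\diam(\Omega)\lesssim|\Omega|\lesssim\diam(\Omega)^n$, each $\Omega$ belongs to a class whose parameters are comparable to its actual ratios. In this range, $K_\sigma$ is the largest of the three expressions in \eqref{eq:K}.

\subsection{The integral operators}

After a change of variables, the operators of \cite{CM,GS} read
\begin{align*}
 \PP_\ell u(x)&=\int_0^1s^{\ell-1}\int\theta(z)\,(x-z)\ipd u(sx+(1-s)z)\diff z\diff s,\\
 \BB_\ell u(x)&=-\int_1^\infty s^{\ell-1}\int\theta(z)\,(x-z)\ipd u(sx+(1-s)z)\diff z\diff s.
\end{align*}
We call $u\in W_0^{k,p}(\Omega,\Lambda^\ell)$ \emph{admissible} if $\diff u=0$ in $\R^n$ and, when $\ell=n$, $\int u=0$.

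\begin{theorem}[continuity \cite{CM}]\label{thm:CM}
The operators $\PP_\ell:W^{k,p}(\Omega,\Lambda^\ell)\to W^{k+1,p}(\Omega,\Lambda^{\ell-1})$ and $\BB_\ell:W_0^{k,p}(\Omega,\Lambda^\ell)\to W_0^{k+1,p}(\Omega,\Lambda^{\ell-1})$ are bounded. Moreover, $\diff\PP_\ell u=u$ if $\diff u=0$ in $\Omega$, and $\diff\BB_\ell u=u$ if $u$ is admissible.
\end{theorem}

We let $C_\PP(\Omega)$ and $C_\BB(\Omega)$ be the best constants, on these spaces, in
\[
 |\PP_\ell u|_{k+1,p}\leq C_\PP(\Omega)|u|_{k,p},\qquad |\BB_\ell u|_{k+1,p}\leq C_\BB(\Omega)|u|_{k,p}.
\]
Both are $\gtrsim1$, since the operators are right inverses of $\diff$. To treat them together we set
\begin{equation}\label{eq:qm}
 (q,m)=(p,\ell+k)\ \text{ for }\PP_\ell,\qquad (q,m)=(p',n-\ell-k)\ \text{ for }\BB_\ell,
\end{equation}
and
\begin{equation}\label{eq:sigma}
 \sigma=\frac nq-m,\qquad \kappa=\begin{cases}(1/2-1/q)_+,&\sigma=1,\\0,&\sigma\neq1.\end{cases}
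\end{equation}

\subsection{Truncated operators}

Let $I\subset[0,1]$ be a closed interval and let $m$ be any integer, with $m\geq1$ if $0\in I$. For an index $i\in\{1,\dots,n\}$, which we do not display, define
\begin{gather*}
 A_sg(x)=\int\theta(z)g(sx+(1-s)z)\diff z,\qquad L_I^mg=\int_Is^{m-1}A_sg\diff s,\\
 P_I^mg(x)=\int_Is^{m-1}\int\theta(z)(x_i-z_i)g(sx+(1-s)z)\diff z\diff s.
\end{gather*}
The operator $\PP_I^m$ on forms is defined like $P_I^m$, with $(x-z)\ipd$ in place of $x_i-z_i$. We omit $I$ if $I=[0,1]$. In $\Omega$ these functions depend only on $g|_\Omega$. If $1\notin I$, they are defined and smooth for every distribution $g$. Differentiation gives
\begin{equation}\label{eq:comm}
 \partial^\beta L_I^m=L_I^{m+|\beta|}\partial^\beta,\qquad
 \partial^\beta P_I^m=P_I^{m+|\beta|}\partial^\beta+\beta_i\,\partial^{\beta-e_i}L_I^m.
\end{equation}
Cartan's formula for the vector field $x-z$, and an integration by parts in $s$, give for $I=[a,b]$
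\begin{equation}\label{eq:homot}
 \diff\PP_I^mF+\PP_I^{m+1}\diff F=b^mA_bF-a^mA_aF+(\deg F-m)L_I^mF.
\end{equation}

Let $\ell'=n-\ell+1$, and let $\BB_I$ be the part of $\BB_\ell$ in which $1/s\in I$. The substitutions $y=sx+(1-s)z$ and $s\mapsto1/s$ show that, for $\ell'$--forms $F$,
\begin{equation}\label{eq:dual}
 \int\BB_Iu\wedge F=(-1)^\ell\int u\wedge\PP_I^{\ell'}F.
\end{equation}
If $u=f\diff x_{i_1}\wedge\dots\wedge\diff x_{i_\ell}$, the nonzero coefficients of $\PP_\ell u$ are $\pm P^\ell f$, with $i\in\{i_1,\dots,i_\ell\}$. Those of $\BB_\ell u$ are given in the same way by the transpose of $P^{\ell'}$. It is therefore enough, for both upper and lower bounds, to study these scalar operators.

The letter $\lambda$ always denotes an element of $\{1/2,1/4,\dots\}$. As a subscript of $L$, $P$ or $\PP$ it stands for $I=[\lambda/2,\lambda]$. Define the tube averages
\[
 H_\lambda g(x)=\frac1\lambda\int_{\lambda/2}^\lambda\int_B|g(sx+(1-s)z)|\diff z\diff s.
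\]
Since $1-s\geq1/2$ on $[\lambda/2,\lambda]$, we may move derivatives from $g$ to $\theta$. For each fixed $\beta$ this yields
\begin{equation}\label{eq:block}
 |L_\lambda^m\partial^\beta g|\lesssim\lambda^mH_\lambda g,\qquad |P_\lambda^m\partial^\beta g|\lesssim\lambda^m\jb xH_\lambda g.
\end{equation}
Together with \eqref{eq:comm}, it also yields
\begin{equation}\label{eq:block2}
 |\nabla^aP_\lambda^mg|\lesssim\lambda^{m+a}(|x|+\lambda^{-1})H_\lambda g,\qquad a=0,1,2.
\end{equation}

\section{The Poincar\'e--type operators}\label{sec:P}

Up to Theorem~\ref{thm:P}, the pair $(q,m)$ is either of those in \eqref{eq:qm}, so that the preparatory results will also serve for $\BB_\ell$.

\subsection{Bounds on the truncated operators}

For $q=2$ the following lemma is in essence contained in \cite{Du,GS}.

\begin{lemma}[the singular half]\label{lem:near}
Let $I=[1/2,1]$ and $r\geq1$. Then $\|L_I^mg\|_q\lesssim\|g\|_q$ and $\|\nabla P_I^mg\|_{L^q(B_r)}\lesssim r\|g\|_q$.
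\end{lemma}
\begin{proof}
Minkowski's inequality gives
\begin{equation}\label{eq:Mink}
 \|A_sg\|_q\lesssim s^{-n/q}\|g\|_q,
\end{equation}
and hence the first claim. We have $P_I^m=x_iL_I^m-\widetilde L_I^m$, where $\widetilde L_I^m$ is built from $z_i\theta$ instead of $\theta$. Thus it suffices to prove $\|\nabla L_I^mg\|_q\lesssim\|g\|_q$ without using that $\int\theta=1$.

Let $g=\sum_{\nu\in\mathbb Z}g_\nu$, $g_\nu=\Delta_\nu g$, be a Littlewood--Paley decomposition; by density we may assume that it is finite. The function $A_sg_\nu(x)$ is the value at $sx$ of the Fourier multiplier $\hat\theta(-(1-s)\xi)$ applied to $g_\nu$. On the annulus $|\xi|\approx2^\nu$, the derivatives of order $a$ of $\xi\,\hat\theta(-(1-s)\xi)$ are $\lesssim2^{\nu(1-a)}(1+2^\nu(1-s))^{-2}$. Therefore
\[
 |\nabla A_sg_\nu(x)|\lesssim2^\nu(1+2^\nu(1-s))^{-2}Mg_\nu(sx).
\]
Integrating in $s$ we get $|\nabla L_I^mg_\nu|\lesssim M_*Mg_\nu$, where
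\[
 M_*h(x)=\sup_{0<\tau\leq1/2}\frac1\tau\int_{1-\tau}^1|h(sx)|\diff s.
\]
The operator $M_*$ is a one dimensional maximal operator along rays which only involves comparable radii. By polar coordinates, it satisfies the Fefferman--Stein inequality in $L^q(\R^n;\ell^2)$. Finally, the spectrum of $L_I^mg_\nu$ lies in $|\xi|\approx2^\nu$ because $s\approx1$. Hence
\[
 \|\nabla L_I^mg\|_q\lesssim\Big\|\Big(\sum_\nu|M_*Mg_\nu|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_\nu|g_\nu|^2\Big)^{1/2}\Big\|_q\lesssim\|g\|_q.\qedhere
\]
\end{proof}

\begin{lemma}[tube averages]\label{lem:tube}
Let $r\geq2$ and $b_\lambda=\lambda^{n/q}(|x|+\lambda^{-1})1_{B_{3r}}H_\lambda g$. Then
\begin{gather}
 \|H_\lambda g\|_q\lesssim\lambda^{-n/q}\|g\|_q,\label{eq:Ha}\\
 H_\lambda g(x)\lesssim(\lambda|x|)^{-1/q}\|g\|_q,\label{eq:Hb}\\
 \sum_{\lambda\geq1/r}\|b_\lambda\|_q^q\lesssim r^q\|g\|_q^q.\label{eq:Hc}
\end{gather}
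\end{lemma}
\begin{proof}
Estimate \eqref{eq:Ha} is again Minkowski's inequality. By Jensen's inequality,
\[
 H_\lambda g(x)^q\lesssim\lambda^{-1}\int_0^1\int_{B(sx,1)}|g(y)|^q\diff y\diff s.
\]
For each $y$, the set of $s$ with $|y-sx|<1$ has length at most $2/|x|$. This gives \eqref{eq:Hb}.

If $|x|<3r$ and $\lambda r\geq1$, the points $y=sx+(1-s)z$ that enter $H_\lambda g(x)$ satisfy $\lambda|x|+1\lesssim\jb y\leq5\lambda r$. Thus $b_\lambda\lesssim\lambda^{n/q}H_\lambda g_\lambda$, with $g_\lambda(y)=\lambda^{-1}\jb y1_{\{\jb y\leq5\lambda r\}}g(y)$. Summing a geometric series, $\sum_\lambda|g_\lambda|^q\lesssim r^q|g|^q$. Now \eqref{eq:Hc} follows from \eqref{eq:Ha}.
\end{proof}

\begin{proposition}[bound away from $s=0$]\label{prop:main}
Let $2\leq w\leq r$, with $w$ a power of two, and let $I=[1/w,1]$. Then
\[
 \|\nabla P_I^mg\|_{L^q(B_r)}+\|L_I^mg\|_{L^q(B_r)}\lesssim r\,w^{(\sigma-1)_+}(\log w)^\kappa\|g\|_q.
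\]
\end{proposition}
\begin{proof}
Let $\|g\|_q=1$. By Lemma~\ref{lem:near} we only have to sum the pieces with $2/w\leq\lambda\leq1/2$. By \eqref{eq:block}, \eqref{eq:block2} and \eqref{eq:Ha},
\[
 \|\nabla P_\lambda^mg\|_{L^q(B_r)}\lesssim r\lambda^{1-\sigma},\qquad\|L_\lambda^mg\|_q\lesssim\lambda^{-\sigma}\leq r\lambda^{1-\sigma}.
\]
This settles the case $\sigma\neq1$. If $\sigma=1$ it settles the term $L_I^m$, since $\sum\lambda^{-1}\leq w$.

Let then $\sigma=1$, that is $m+1=n/q$. Let $\chi\in C_0^\infty(B_{2r})$ be a cutoff at scale $r$ that equals one on $B_r$, and put $G_\lambda=\chi P_\lambda^mg$. By \eqref{eq:block2} and $1/r\leq\lambda$ we have $\lambda|G_\lambda|+\lambda^{-1}|\nabla^2G_\lambda|\lesssim b_\lambda$. Consequently
\[
 \|\Delta_\nu\nabla G_\lambda\|_q\lesssim\min\{2^\nu/\lambda,\lambda/2^\nu\}\|b_\lambda\|_q.
\]
With $\bar q=\min\{q,2\}$, the Littlewood--Paley inequality and Young's inequality for sequences give
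\[
 \Big\|\sum_\lambda\nabla G_\lambda\Big\|_q\lesssim\Big(\sum_\nu\Big\|\sum_\lambda\Delta_\nu\nabla G_\lambda\Big\|_q^{\bar q}\Big)^{1/\bar q}\lesssim\Big(\sum_\lambda\|b_\lambda\|_q^{\bar q}\Big)^{1/\bar q}.
\]
There are fewer than $\log_2w$ terms and $1/\bar q-1/q=\kappa$. We conclude by H\"older's inequality and \eqref{eq:Hc}.
\end{proof}

\subsection{A decomposition of the domain}

We will apply Proposition~\ref{prop:main} with $w$ equal to the mean width of $\Omega$ at distance $r$ from the origin.

\begin{lemma}[shells]\label{lem:shell}
Let $\Omega\in\calS(R,V)$. There are finitely many open sets $D_j\subset B_{r_j}$ that cover $\Omega$, and powers of two $2\leq w_j\leq r_j$, such that
\begin{gather}
 \|H_\lambda g\|_{L^q(\Omega\cap D_j)}\lesssim(w_j^{n-1}/\lambda)^{1/q}\|g\|_q,\label{eq:S1}\\
 \sum_jr_jw_j^{(\sigma-1)_+}(\log w_j)^\kappa\lesssim K_\sigma(R,V)\,(\log(2+V/R))^\kappa.\label{eq:S2}
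\end{gather}
In addition, every $f\in C_0^\infty(\Omega)$ is a sum of functions $f_j\in C_0^\infty(\Omega\cap D_j)$ with
\begin{equation}\label{eq:S3}
 |f_j|_{k,p}+w_j^{-k}\|f_j\|_p\lesssim|f|_{k,p}.
\end{equation}
If $V=R^n$ there is only one set, and $8R\leq w_0=r_0\leq16R$.
\end{lemma}
\begin{proof}
Let $\varrho(t)$ be the fraction of $\partial B_t$ that lies in $\Omega$. By \eqref{eq:star} it is nonincreasing, so that $\varrho(t)t^n\leq V$. Let $r_0=w_0$ be the least power of two that is at least $8V^{1/n}$, and let $D_0=B_{r_0}$. For $j\geq1$ set $r_j=2^jr_0$ and $D_j=\{r_j/4<|x|<r_j\}$. Let $w_j$ be the least power of two that is at least $\max\{2,r_j\varrho(r_j/4)^{1/(n-1)}\}$. We keep only the sets that meet $\Omega\subset B_{2R}$. Then $r_j\leq16R$, and the last assertion holds. Since $\int_{\Omega\cap D_j}|x|^{-1}\diff x\lesssim w_j^{n-1}$, \eqref{eq:S1} follows from \eqref{eq:Hb}.

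Set $V_j=r_jw_j^{n-1}$. We have $V_0\approx V$ and, for $j\geq1$, $V_j\lesssim r_j+|\Omega\cap(B_{r_j/4}\setminus B_{r_j/8})|$. Thus $\sum_jV_j\lesssim V$, and $w_j\leq V_j^{1/n}\lesssim V^{1/n}$. We prove \eqref{eq:S2} in three cases. If $\sigma\leq1$, we use $\log w_j\lesssim\log(2+V/R)+\log(2+R/r_j)$ and sum over the dyadic $r_j\leq16R$. If $1<\sigma<n$, we sum the geometric series given by
\[
 r_jw_j^{\sigma-1}\lesssim r_j^{\frac{n-\sigma}{n-1}}V^{\frac{\sigma-1}{n-1}}.
\]
If $\sigma\geq n$, we use $r_jw_j^{\sigma-1}=V_jw_j^{\sigma-n}\lesssim V_jV^{\sigma/n-1}$.

Let now $f\in C_0^\infty(\Omega)$. Then $\|f\|_p\lesssim|\Omega|^{1/n}\|\nabla f\|_p\lesssim w_0\|\nabla f\|_p$. If $j\geq1$ and $\partial B_t\subset D_j$, then $\Omega\cap\partial B_t$ has area $\lesssim w_j^{n-1}$, and $\varrho(t)\leq4^{-n}$. The isoperimetric inequality on the sphere and the coarea formula give
\[
 \int_{\partial B_t}|f|^p\lesssim w_j\int_{\partial B_t}|f|^{p-1}|\nabla f|.
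\]
Hence $\|f\|_{L^p(D_j)}\lesssim w_j\|\nabla f\|_{L^p(D_j)}$. By iteration, $\|\nabla^af\|_{L^p(D_j)}\lesssim w_j^{k-a}|f|_{k,p}$ for all $j\geq0$ and $a\leq k$. To obtain \eqref{eq:S3}, take $f_j=\chi_jf$, where $\{\chi_j\}$ is a partition of unity subordinate to $\{D_j\}$ with $|\nabla^a\chi_j|\lesssim r_j^{-a}\leq w_j^{-a}$.
\end{proof}

\subsection{The final estimate}

\begin{theorem}[estimate on $C_\PP$]\label{thm:P}
Let $(q,m)=(p,\ell+k)$. For every $\Omega\in\calS(R,V)$,
\[
 C_\PP(\Omega)\lesssim K_\sigma(R,V)\,(\log(2+V/R))^\kappa.
\]
\end{theorem}
\begin{proof}
Let $f\in C^\infty(\overline\Omega)$. By \eqref{eq:comm}, for $|\beta|=k$,
\begin{equation}\label{eq:high}
 \nabla\partial^\beta P_I^\ell f=\nabla P_I^m\partial^\beta f+\beta_iL_I^m\nabla\partial^{\beta-e_i}f.
\end{equation}
So it suffices to bound $\nabla P^mg$ and $L^mg$ in each $L^p(\Omega\cap D_j)$. Here $g$ is a derivative of order $k$ of $f$, extended by zero, and we may assume that $\|g\|_p=1$. The interval $[1/w_j,1]$ is covered by Proposition~\ref{prop:main}. For $\lambda\leq1/w_j$ we have, in $D_j$,
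\[
 |\nabla P_\lambda^mg|+|L_\lambda^mg|\lesssim\lambda^m(\lambda r_j+1)H_\lambda g\lesssim\frac{r_j}{w_j}\lambda^mH_\lambda g.
\]
As $m\geq1>1/p$, estimate \eqref{eq:S1} shows that the interval $[0,1/w_j]$ contributes at most a constant times
\[
 \frac{r_j}{w_j}\,w_j^{(n-1)/p}\sum_{\lambda\leq1/w_j}\lambda^{m-1/p}\approx r_jw_j^{\sigma-1}.
\]
It remains to sum in $j$ by means of \eqref{eq:S2}.
\end{proof}

\section{The Bogovski\u{\i}--type operators}\label{sec:B}

We argue by duality. The exponent $m$ may now be zero or negative, in which case the last series above diverges. For small $s$ we therefore keep all the derivatives on the test function, and use the boundary conditions through \eqref{eq:S3}.

\begin{theorem}[estimate on $C_\BB$]\label{thm:B}
Let $(q,m)=(p',n-\ell-k)$. For every $\Omega\in\calS(R,V)$,
\[
 C_\BB(\Omega)\lesssim K_\sigma(R,V)\,(\log(2+V/R))^\kappa.
\]
\end{theorem}
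\begin{proof}
We must bound $\int fP^{\ell'}\partial^\alpha h$, where $|\alpha|=k+1$, $f\in C_0^\infty(\Omega)$, $h\in C_0^\infty(\R^n)$ and $|f|_{k,p}=\|h\|_q=1$. Write $f=\sum f_j$ as in Lemma~\ref{lem:shell}. Since $\ell'=m+k+1$, \eqref{eq:comm} gives, whenever $0\notin I$,
\begin{equation}\label{eq:out}
 P_I^{\ell'}\partial^\alpha h=\partial^\alpha P_I^mh-\alpha_i\partial^{\alpha-e_i}L_I^mh.
\end{equation}
Take $I=[1/w_j,1]$ and move $k$ derivatives to $f_j$. By Proposition~\ref{prop:main},
\[
 \Big|\int f_jP_I^{\ell'}\partial^\alpha h\Big|\lesssim r_jw_j^{(\sigma-1)_+}(\log w_j)^\kappa.
\]
On $[0,1/w_j]$ we use \eqref{eq:block}, \eqref{eq:S1}, \eqref{eq:S3} and $\ell'\geq1>1/q$ to get
\[
 \sum_{\lambda\leq1/w_j}\Big|\int f_jP_\lambda^{\ell'}\partial^\alpha h\Big|\lesssim w_j^k\,r_j\,w_j^{(n-1)/q}\sum_{\lambda\leq1/w_j}\lambda^{\ell'-1/q}\approx r_jw_j^{\sigma-1}.
\]
The result follows from \eqref{eq:S2}.
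\end{proof}

\begin{remark}[location of the logarithm]\label{rem:outer}
Let $\sigma=1$, $V=R^n$ and $r=r_0$. The last two proofs, and Proposition~\ref{prop:main} with $w=2$, show that the parts of either operator that correspond to $I=[0,1/r]$ and $I=[1/2,1]$ have constants $\lesssim R$.
\end{remark}

\section{Optimality of the estimates}\label{sec:opt}

In this section and the next, $C(\Omega)$ stands for $C_\PP(\Omega)$ or $C_\BB(\Omega)$, with the corresponding parameters \eqref{eq:qm} and \eqref{eq:sigma}. We test the operators on oscillating functions whose phase is constant along rays.

\begin{lemma}[domains that contain a cylinder]\label{lem:cyl}
There is $\eps>0$ with the following property. If $1\leq w\leq\eps r/8$ and $\Omega$ contains $D=\{|x'|<w/2,\ r/2<x_n<r\}$, then
\[
 C(\Omega)\gtrsim r\,w^{(\sigma-1)_+}(\log2w)^\kappa.
\]
\end{lemma}
\begin{proof}
Take $i=n$. Fix a nonzero $\psi\in C_0^\infty(1,2)$ with $\psi\geq0$, and $\zeta\in C_0^\infty(\R^{n-1})$ with $\zeta(y')=1$ for $|y'|\leq12$. For $1/(8w)\leq\lambda\leq1/8$ let $t=\lambda r\geq1/\eps$ and
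\[
 h_\lambda(y)=\psi(y_n/t)\,\zeta(y'/(\lambda w))\,e^{\ii\eps ty_1/y_n}.
\]
These functions have disjoint supports, of measure $\lesssim\lambda^n|D|$, and their derivatives of order at most $k$ are $\lesssim1$.

Let $x\in D$, $z\in B$ and $y=sx+(1-s)z$. As $s$ runs over $(0,1)$, the variable $\tau=y_n/t$ covers $[1,2]$. For $\tau\in[1,2]$ and small $\eps$ we have $s=(t\tau/x_n)(1+O(\eps))\leq6\lambda$, so that $|y'|\leq3\lambda w+1\leq11\lambda w$. Moreover,
\[
 \Big|\frac{ty_1}{y_n}-\frac{tx_1}{x_n}\Big|=\frac{1-s}\tau\Big|z_1-z_n\frac{x_1}{x_n}\Big|\leq2.
\]
Since $(x_n-z_n)\diff s=t\diff\tau$, we find for $x\in D$ and $a\in\{\ell+k+1,\ell'\}$ that
\begin{equation}\label{eq:test}
 P^a\partial_1^{k+1}h_\lambda(x)=(\ii\eps)^{k+1}\,t\,(t/x_n)^{a-1}e^{\ii\eps tx_1/x_n}\Big(\int\tau^{a-k-2}\psi(\tau)\diff\tau+O(\eps)\Big).
\end{equation}
We fix $\eps$ so small that the error is at most half of the integral. Note that $t(t/x_n)^{a-1}\approx r\lambda^a$.

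Let $J$ be a set of $N$ of these values of $\lambda$, and let $\epsilon_\lambda=\pm1$ be independent random signs. The function $h=\sum_J\epsilon_\lambda\lambda^{-n/q}h_\lambda$ satisfies $\|h\|_{W^{k,q}(\R^n)}\lesssim(N|D|)^{1/q}$.

For the Poincar\'e--type operator, \eqref{eq:comm} gives $\partial_1^{k+1}P^\ell h=P^{\ell+k+1}\partial_1^{k+1}h$. By \eqref{eq:test} and Khintchine's inequality in $L^p(D)$,
\[
 C_\PP(\Omega)\gtrsim rN^{-1/q}\Big(\sum_J\lambda^{2(1-\sigma)}\Big)^{1/2}.
\]
For the Bogovski\u{\i}--type operator, let $\eta\in C_0^\infty(D)$ be a fixed nonnegative bump rescaled to $D$, and let
\[
 f=\sum_J\epsilon_\lambda\lambda^{-k}\eta(x)e^{-\ii\eps\lambda rx_1/x_n}.
\]
The derivatives of order $k$ of each summand are $\lesssim1$, because $\lambda w\geq1/8$. By Khintchine's inequality the expectation of $|f|_{k,p}$ is $\lesssim N^{1/2}|D|^{1/p}$. Only the diagonal terms contribute to the expectation of $\int fP^{\ell'}\partial_1^{k+1}h$. By \eqref{eq:test}, this expectation has modulus $\gtrsim r|D|\sum_J\lambda^{\ell'-k-n/q}$. Thus
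\[
 C_\BB(\Omega)\gtrsim rN^{-1/2-1/q}\sum_J\lambda^{1-\sigma}.
\]
In both cases, the choice $J=\{1/8\}$ gives $r$, and the smallest value of $\lambda$ gives $rw^{\sigma-1}$. If $\sigma=1$, the set of all values gives $r(\log2w)^{1/2-1/q}$.
\end{proof}

We can now state our first main result.

\begin{theorem}[sharp constants]\label{thm:sharp}
For both operators, all $\ell$, $k$, $p$, and all $1\leq R\leq V\leq R^n$,
\[
 \sup_{\Omega\in\calS(R,V)}C(\Omega)\approx K_\sigma(R,V)\,(\log(2+V/R))^\kappa.
\]
The same is true if the supremum is restricted to convex domains.
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{thm:P} and~\ref{thm:B}. If $R\lesssim1$, the lower bound holds with $\Omega=B$. Otherwise let $\Omega=\{|x'|<w,\ |x_n|<r\}$, where $w_*=1$ and
\begin{equation}\label{eq:choice}
 r=cR,\qquad w=\max\{w_*,\,c'(V/R)^{1/(n-1)}\}.
\end{equation}
Recall that $(V/R)^{1/(n-1)}\leq R$. If $c$ and $c'/c$ are small and $R$ is large, then $\Omega\in\calS(R,V)$ and Lemma~\ref{lem:cyl} applies. This proves the claim for $\sigma\leq n$. For $\sigma>n$ we do the same in the smaller class $\calS(V^{1/n},V)$, where $rw^{\sigma-1}\approx V^{\sigma/n}$.
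\end{proof}

\begin{remark}[second order estimates]
The proof of Lemma~\ref{lem:cyl} controls the full $W^{k,p}$ norm of $h$. Hence the $H^1\to H^2$ estimate for $\PP_\ell$ stated in Section 3.2 of the arXiv version of \cite{GS} requires an additional factor $R$.
\end{remark}

\section{The constants of a given domain}\label{sec:each}

Domains with the same ratios $R$ and $V$ may have very different constants when $\sigma>1$. We now identify the geometric quantity that is responsible for this. For $j\geq0$, divide the faces of $[-1,1]^n$ into dyadic $(n-1)$--cubes $Q$ of side $2^{-j}$, and write $j(Q)=j$. Define the truncated cones and the measure
\[
 S_Q=\{x:\ |x|_\infty\geq2^{j(Q)},\ x/|x|_\infty\in Q\},\qquad\diff\mu=1_\Omega\jb x^{-mq}\diff x,
\]
and set
\[
 \calC(\Omega)=\sup_{Q:\,\mu(S_Q)>0}\Big(\frac1{\mu(S_Q)}\sum_{Q'\subseteq Q}2^{j(Q')(mq'+1)}\mu(S_{Q'})^{q'}\Big)^{1/q'},
\]
with $\sup\emptyset=0$. For $m\geq0$, let $\calN<\infty$ be the norm from $L^q(\R^n)$ to $L^q(\Omega)$ of
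\[
 \calH g(x)=\jb x^{-m}\int_{\dist(y,[0,x])<1}\jb y^m|g(y)|\diff y.
\]
This is a Hardy operator on a tree, and the next lemma is a form of the known criterion for such operators; see \cite{ARS}.

\begin{lemma}[Hardy inequality]\label{lem:tree}
We have $1+\calN\approx1+\calC(\Omega)$.
\end{lemma}
\begin{proof}
With $j=j(Q)$, let $T_Q=\{y:2^{j-1}\leq|y|_\infty<2^j,\ y/|y|_\infty\in Q\}$, and let $T_Q^*$ be the $2\sqrt n$--neighborhood of $T_Q\cup2T_Q$. The sets $T_Q$ are essentially disjoint and the sets $T_Q^*$ have bounded overlap. Both have measure $\approx2^j$, and $\jb y\approx2^j$ on them. Let $|x|_\infty\geq1$ and consider the cubes with $x\in S_Q$. The corresponding $T_Q^*$ cover the unit neighborhood of $[0,x]$, while the $T_Q$ lie within distance $\sqrt n$ of $[0,x]$. Hence
\[
 \jb x^m\calH g(x)\lesssim\sum_{S_Q\ni x}2^{jm}\int_{T_Q^*}|g|,\qquad
 \sum_{S_Q\ni x}2^{jm}\int_{T_Q}|g|\lesssim\jb x^m\calH(|g|*1_{B_{2\sqrt n}})(x).
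\]
Use H\"older's inequality in the first estimate, and functions that are constant on each $T_Q$ in the second. It follows that $1+\calN\approx1+\calN'$, where $\calN'$ is the norm of the map $(a_Q)\mapsto\sum_Qa_Q2^{j(m+1/q')}1_{S_Q}$ from $\ell^q$ to $L^q(\mu)$. By duality, $\calN'$ is the best constant in
\[
 \sum_Q2^{j(mq'+1)}\Big|\int_{S_Q}h\diff\mu\Big|^{q'}\leq(\calN')^{q'}\int|h|^{q'}\diff\mu.
\]
The choice $h=1_{S_Q}$ gives $\calC(\Omega)\leq\calN'$. The sets $S_Q$ are nested or essentially disjoint. Summing over the maximal ones on which the $\mu$--average of $|h|$ exceeds a given level, and integrating over the levels, we bound the left side by $\calC(\Omega)^{q'}\int(M_\mu h)^{q'}\diff\mu$. Here $M_\mu$ is the maximal operator over the sets $S_Q$. Doob's inequality gives $\calN'\leq q\,\calC(\Omega)$.
\end{proof}

Our second main result covers, in particular, both operators in all degrees when $p=2$ and $k=0$.

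\begin{theorem}[two sided estimate]\label{thm:each}
Let $\Omega$ be any bounded domain that is star shaped with respect to $B$.
\begin{enumerate}
\item If $\sigma<1$, or if $\sigma=1$ and $q\leq2$, then $C(\Omega)\approx\diam(\Omega)$.
\item If $\sigma>1$, and $k=0$ in the case of $\BB_\ell$, then $C(\Omega)\approx\diam(\Omega)+\calC(\Omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
After a rotation, which does not affect the bounds on $\theta$, the domain contains a point $2re_n$ with $r\approx\diam(\Omega)$. By \eqref{eq:star} it contains the cylinder of Lemma~\ref{lem:cyl} with $w=1$. That lemma, or the bound $C(\Omega)\gtrsim1$ if $r<8/\eps$, gives $C(\Omega)\gtrsim\diam(\Omega)$. With Theorem~\ref{thm:sharp}, this proves the first claim.

In the second case $m\geq0$, and $m\geq1$ for $\PP_\ell$. The $s\in[0,1]$ with $|y-sx|<1$ form a set of length $\lesssim1/\jb x$, and they satisfy $s\lesssim\jb y/\jb x$. So for $I=[0,1/2]$ we have $|P_I^{m+1}\nabla g|\lesssim\calH g$ and, if $m\geq1$, $|L_I^mg|\lesssim\calH g$. We combine this with Lemma~\ref{lem:near}, using \eqref{eq:high} and \eqref{eq:comm} for $\PP_\ell$, and duality and $\ell'=m+1$ for $\BB_\ell$. The outcome is $C(\Omega)\lesssim\diam(\Omega)+\calN$. By Lemma~\ref{lem:tree}, it remains to show that $\calN\lesssim C(\Omega)$.

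For both operators we have
\begin{equation}\label{eq:transv}
 \|P^{m+1}\partial^\alpha f\|_{L^q(\Omega)}\lesssim C(\Omega)|f|_{k,q}\qquad\text{if }|\alpha|=k+1\text{ and }\alpha_i=0.
\end{equation}
Let $g_0\geq0$ with $\|g_0\|_q=1$, and put $g=g_0*e^{-\eps\jb\cdot}$. Then $g(y+z)=g(y)(1+O(\eps))$ for $|z|\leq1$. Take $i=n$ and $\Omega_+=\{x\in\Omega:x_n=|x|_\infty\geq1/\eps\}$. For a small $\eps$, which we now fix, we have $\|g\|_{W^{k,q}(\R^n)}\lesssim1$ and
\begin{equation}\label{eq:pos}
 P^{m+1}g(x)=x_n(1+O(\eps))\int_0^1s^mg(sx)\diff s\gtrsim\calH g_0(x),\qquad x\in\Omega_+.
\end{equation}
The last inequality holds because $\int_0^1s^me^{-\eps\jb{sx-y}}\diff s\gtrsim\jb y^m\jb x^{-m-1}$ when $\dist(y,[0,x])<1$.

Choose $\phi\in C_0^\infty(\{|z'|<1\})$ with integral one and with vanishing moments of orders $1,\dots,k$. For $a\geq1$ let $\tilde g(y)=\int\phi(z')g(y'-az',y_n)\diff z'$. By Taylor's formula,
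\[
 g-\tilde g=\sum_{|\alpha|=k+1,\ \alpha_n=0}\partial^\alpha f_\alpha,\qquad|f_\alpha|_{k,q}\lesssim a^{k+1}.
\]
Since $g$ is essentially constant on unit balls, for $x\in\Omega_+$ we also have
\begin{align*}
 |P^{m+1}\tilde g(x)|&\lesssim x_na^{1-n}\int_0^1s^m\int_{|y'-sx'|<a,\ |y_n-sx_n|<1}g(y)\diff y\diff s\\
 &\lesssim a^{1-n}\jb x^{-m}\int_{\dist(y,[0,x])<2a}\jb y^mg(y)\diff y\lesssim a^{m+1}\calH\big(g(2a\,\cdot)\big)(x).
\end{align*}
The right side has $L^q(\Omega)$ norm $\lesssim a^{m+1-n/q}\calN=a^{1-\sigma}\calN$. By \eqref{eq:transv} and \eqref{eq:pos},
\[
 \|\calH g_0\|_{L^q(\Omega_+)}\lesssim a^{1-\sigma}\calN+a^{k+1}C(\Omega).
\]
The other $2n-1$ sectors are treated in the same way, and $\calH g_0\lesssim1$ for $|x|_\infty<1/\eps$. Therefore $\calN\lesssim1+a^{1-\sigma}\calN+a^{k+1}C(\Omega)$, with a constant independent of $a$. Since $\sigma>1$, a large fixed $a$ allows us to absorb the middle term.
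\end{proof}

We do not have a formula for individual domains in the cases that the theorem omits.

\section{Arbitrary right inverses}\label{sec:best}

Let $\Gamma_\PP(\Omega)$ be the infimum of the constants $\Gamma$ such that every closed $u\in W^{k,p}(\Omega,\Lambda^\ell)$ has a potential $v\in W^{k+1,p}(\Omega,\Lambda^{\ell-1})$ with
\[
 \diff v=u,\qquad|v|_{k+1,p}\leq\Gamma|u|_{k,p}.
\]
Define $\Gamma_\BB(\Omega)$ in the same way, with $u$ admissible and $v\in W_0^{k+1,p}(\Omega,\Lambda^{\ell-1})$. We do not require $v$ to depend linearly on $u$. The parameters $q$, $m$, $\sigma$ are those of the corresponding operator. By Theorem~\ref{thm:CM}, $\Gamma_\PP\leq C_\PP$ and $\Gamma_\BB\leq C_\BB$.

\subsection{Lower bounds}

For the divergence, the classical obstruction is a flux that has to cross a narrow channel; compare with the thin rectangle in \cite{Du}. For other degrees we replace the flux by a period over a sphere.

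\begin{proposition}[cones over spheres]\label{prop:cone}
Let $t\geq1$ and $w\geq30$. If $2\leq\ell\leq n$, there is a domain with $\diam(\Omega)\lesssim tw$, $|\Omega|\lesssim tw^n$ and $\Gamma_\BB(\Omega)\gtrsim tw^\sigma$. If $2\leq\ell\leq n-1$, the same is true of $\Gamma_\PP$.
\end{proposition}
\begin{proof}
For $0\leq e\leq n-2$, consider the sphere of radius $10$ about the origin in $\R^{e+1}\subset\R^{n-1}$. Let $N_a$ be its open $a$--neighborhood in $\R^{n-1}$. There are a smooth closed $e$--form $\omega$ on $N_3$ and a smooth $(n-1-e)$--form $\tau$, compactly supported in $N_1$, such that
\[
 \int\omega\wedge\tau=1,\qquad\tau=\diff\eta\quad\text{for some }\eta\in C_0^\infty(\R^{n-1},\Lambda^{n-2-e}).
\]
For $e\geq1$, take the pullback of the normalized volume form and a Thom form of the sphere. The latter has a compactly supported potential because its degree is less than $n-1$; see \cite{BT}. For $e=0$, let $\omega$ be the indicator of one component, and let $\tau$ have integrals $1$ and $-1$ over the two components.

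The open set
\[
 \Omega=\{(1-s)z+sw(\xi,t):\ z\in B,\ \xi\in N_1,\ 0\leq s<1\}
\]
is star shaped with respect to $B$, and it has the stated diameter and measure. It contains the cone $\{a(\xi,t):\xi\in N_1,\ 0<a<w\}$. Let $\pi(x)=tx'/x_n$. Every $x\in\Omega$ has the form $a(\xi,t)+z$ with $|z|<1$, and then $\pi(x)-\xi=(tz'-z_n\xi)/x_n$. Thus $\pi(x)\in N_2$ when $x_n\geq12t$.

Let $\chi$ be smooth, equal to zero on $(-\infty,13]$ and to one on $[14,\infty)$. Then $v_0=\chi(x_n/t)\pi^*\omega$ is smooth in $\overline\Omega$. Its differential $\diff v_0=t^{-1}\chi'(x_n/t)\diff x_n\wedge\pi^*\omega$ vanishes outside the neck $\Omega\cap\{13t\leq x_n\leq14t\}$. There $|x'|\lesssim1$, and the derivatives of $\diff v_0$ of order at most $k$ are $\lesssim1/t$.

\emph{With boundary conditions.} Let $e=n-\ell$, fix $\psi\in C_0^\infty(1/2,1)$ with integral one, and set
\[
 u=(tw)^{-1}\psi(x_n/(tw))\diff x_n\wedge\pi^*\tau.
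\]
This is an admissible $\ell$--form, supported in the cone, and
\[
 |u|_{k,p}\lesssim t^{-1}w^{-\ell-k}(tw^n)^{1/p}=t^{1/p-1}w^{-\sigma}.
\]
Let $v\in W_0^{k+1,p}$ satisfy $\diff v=u$. Integration by parts, and Friedrichs' inequality on the cross sections of the neck, give
\[
 1=\Big|\int u\wedge v_0\Big|=\Big|\int v\wedge\diff v_0\Big|\lesssim t^{-1}t^{1/p'}|v|_{k+1,p}.
\]
Hence $|v|_{k+1,p}\gtrsim t^{1/p}\gtrsim tw^\sigma|u|_{k,p}$.

\emph{Without boundary conditions.} Let $e=\ell-1\geq1$ and $u=\diff v_0$, so that $|u|_{k,p}\lesssim t^{1/p-1}$. Let $v\in W^{k+1,p}$ satisfy $\diff v=u$. By Theorem~\ref{thm:CM}, $v=v_0+\diff\zeta$ with $\zeta\in W^{k+2,p}$. For $a\in(w/2,w)$ let $v_a$ and $\zeta_a$ be the pullbacks to $N_1$ under $\xi\mapsto a(\xi,t)$. For almost every $a$ we have $v_a=\omega+\diff\zeta_a$, so that $\diff v_a=0$ and $\int v_a\wedge\tau=1$.

Since $N_1$ is connected, the Bramble--Hilbert lemma gives a form $\varpi$, whose coefficients are polynomials of degree at most $k$, with $\|v_a-\varpi\|_{W^{1,p}(N_1)}\lesssim|v_a|_{k+1,p}$. All norms on such polynomials are equivalent, so
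\[
 \Big|\int\varpi\wedge\tau\Big|=\Big|\int\diff\varpi\wedge\eta\Big|\lesssim\|\diff\varpi\|_{L^p(N_1)}=\|\diff(\varpi-v_a)\|_{L^p(N_1)}\lesssim|v_a|_{k+1,p}.
\]
It follows that $|v_a|_{k+1,p}\gtrsim1$. By scaling,
\[
 \int_{aN_1}|\nabla^{k+1}v(x',at)|^p\diff x'\gtrsim a^{n-1-(\ell+k)p}.
\]
Integrating in $x_n=at$, we obtain $|v|_{k+1,p}\gtrsim t^{1/p}w^\sigma\gtrsim tw^\sigma|u|_{k,p}$.
\end{proof}

\subsection{The critical exponent}

We now remove the logarithm by correcting the potential with a closed form. In this subsection $\sigma=1$, so that $m+1=n/q$. We let $\Omega\in\calS(R,R^n)$ and take $r\approx R$ as in Remark~\ref{rem:outer}; thus $\Omega\subset B_{r/4}$. All sums in $\lambda$ run over $2/r\leq\lambda\leq1/2$. We will discard several terms by means of
\begin{equation}\label{eq:small}
 \|\lambda^mH_\lambda g\|_q+\|s^mA_sg\|_q\lesssim\lambda^{-1}\|g\|_q\quad(s\approx\lambda),\qquad\sum_\lambda\lambda^{-1}\log(8r\lambda)\lesssim r.
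\end{equation}
As $\Gamma_\PP$ and $\Gamma_\BB$ do not depend on $\theta$, we may take $\theta\in C_0^\infty(B_{1/2})$. Define
\[
 E_\lambda=\{x\in\R^n:\ sx+(1-s)z\in\partial\Omega\text{ for some }s\in[\lambda/2,\lambda],\ |z|\leq1/2\}.
\]
If a distribution $T$ is supported in $\partial\Omega$, then $P_\lambda^aT$ vanishes outside $E_\lambda$, for every integer $a$. The gain comes from the fact that a ray crosses $\partial\Omega$ at only one scale.

\begin{lemma}[crossing sets]\label{lem:E}
Each point lies in at most three of the sets $E_\lambda$. Moreover, $\dist(E_\lambda,\Omega)\geq1/(4\lambda)$.
\end{lemma}
\begin{proof}
Let $y=sx+(1-s)z\in\partial\Omega$ be as in the definition. If $\delta=\tilde s/s\leq1/4$ and $|\tilde z|\leq1/2$, then
\[
 \tilde sx+(1-\tilde s)\tilde z=\delta y+(1-\delta)\hat z\qquad\text{with}\quad|\hat z|\leq\frac{1+\delta}{2(1-\delta)}<1.
\]
By \eqref{eq:star}, this point lies in $\Omega$. Thus $x\notin E_{\lambda'}$ for $\lambda'\leq\lambda/8$. Next, if $|\tilde x-x|<1/(4\lambda)$, then $y=s\tilde x+(1-s)\hat z$ with $|\hat z-z|<1/2$. Since $y\notin\Omega$, \eqref{eq:star} shows that $\tilde x\notin\Omega$.
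\end{proof}

\begin{proposition}[critical case: without boundary conditions]\label{prop:critP}
If $n/p=\ell+k+1$, then $\Gamma_\PP(\Omega)\lesssim R$.
\end{proposition}
\begin{proof}
Let $\diff u=0$, and set $g_\beta=1_\Omega\partial^\beta u$ for $|\beta|=k$ and $g=(g_\beta)$. On families $W=(W_\beta)_{|\beta|=k}$ of forms, consider the first order operator
\[
 \calD W=\big(\diff W_\beta,\ \partial_aW_{\gamma+e_b}-\partial_bW_{\gamma+e_a}\big)_{|\beta|=k,\ |\gamma|=k-1,\ 1\leq a,b\leq n}.
\]
The second group of entries is absent if $k=0$. The distribution $\calD g$ is supported in $\partial\Omega$. With $\chi$ as in the proof of Proposition~\ref{prop:main}, set $W^\lambda_\beta=\chi\PP_\lambda^mg_\beta$ and $W=\sum_\lambda W^\lambda\in C_0^\infty(\R^n)$. By \eqref{eq:high}, \eqref{eq:small} and Remark~\ref{rem:outer},
\begin{equation}\label{eq:W}
 \|\nabla(\partial^\beta\PP_\ell u-W_\beta)\|_{L^p(\Omega)}\lesssim r\|g\|_p.
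\end{equation}

Compute $\calD W^\lambda$ by means of \eqref{eq:comm} and \eqref{eq:homot}. Outside $E_\lambda$ the term $\PP_\lambda^{m+1}\calD g$ vanishes. What is left there, including the term with $\nabla\chi$, is $\lesssim\lambda^m(H_\lambda g+|A_\lambda g|+|A_{\lambda/2}g|)$. On $E_\lambda$ we have $|\calD W^\lambda|\lesssim b_\lambda$, by \eqref{eq:block2}. Using \eqref{eq:small}, Lemma~\ref{lem:E} and \eqref{eq:Hc},
\[
 \|\calD W\|_p\lesssim r\|g\|_p+\Big(\sum_\lambda\|b_\lambda\|_p^p\Big)^{1/p}\lesssim r\|g\|_p.
\]

We now use the standard projection for operators of constant rank; see \cite{FM}. For $\xi\neq0$, the kernel of the symbol of $\calD$ is $\{(\xi^\beta c)_\beta:c\in\Lambda^{\ell-1},\ \xi\wedge c=0\}$, whose dimension does not depend on $\xi$. So the orthogonal projection $\Pi(\xi)$ onto the kernel and the pseudoinverse of the symbol are smooth and homogeneous, of degrees $0$ and $-1$. Define $Z$ by $\hat Z=\Pi\hat W$. Then $Z$ is smooth, $\calD Z=0$ and, by Mikhlin's theorem,
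\[
 \|\nabla(W-Z)\|_p\lesssim\|\calD W\|_p\lesssim r\|g\|_p.
\]
The second group of equations in $\calD Z=0$ says that $Z_\beta=\partial^\beta\zeta$ for a smooth $(\ell-1)$--form $\zeta$. The first says that $\nabla^k\diff\zeta=0$. Thus $\diff\zeta$ is a closed form with polynomial coefficients of degree less than $k$. It equals $\diff\varpi$ for a form $\varpi$ with polynomial coefficients of degree at most $k$. The form $v=\PP_\ell u-\zeta+\varpi$ satisfies $\diff v=u$ and, by \eqref{eq:W}, $|v|_{k+1,p}\lesssim r|u|_{k,p}$.
\end{proof}

With boundary conditions and $k\geq1$ we need one more tool, which is proved in Appendix~\ref{app}. Define
\[
 \osc_\eps u(x)=\eps^{-k}\inf_\varpi\avg_{B(x,\eps)}|u-\varpi|,
\]
where $\varpi$ runs over the polynomials of degree less than $k$.

\begin{lemma}[oscillation near the complement]\label{lem:osc}
If $k\geq1$, $u\in W_0^{k,p}(\Omega,\Lambda^\ell)$ and $a\geq1/8$, then
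\[
 \sum_\lambda\int_{\dist(x,E_\lambda)\leq a/\lambda}(\osc_{a/\lambda}u)^p\diff x\lesssim\log(16a)\,|u|_{k,p}^p.
\]
\end{lemma}

\begin{proposition}[critical case: with boundary conditions]\label{prop:critB}
If $n/p=\ell+k-1$, then $\Gamma_\BB(\Omega)\lesssim R$.
\end{proposition}
\begin{proof}
For $\ell=1$ the equation $\diff v=u$ prescribes $\nabla v$, so let $\ell\geq2$. Let $u$ be admissible, with $|u|_{k,p}=1$.

\emph{Step 1: duality.} It suffices to show that the distance, in the norm $|\cdot|_{k+1,p}$, from $\BB_\ell u$ to $\diff C_0^\infty(\Omega,\Lambda^{\ell-2})$ is $\lesssim r$. By the Hahn--Banach theorem, this distance equals $(-1)^{k+1}\sum_{|\alpha|=k+1}\int\partial^\alpha\BB_\ell u\wedge h_\alpha$. Here the $\ell'$--forms $h=(h_\alpha)$ vanish outside $\Omega$, $\|h\|_q\lesssim1$, and $F=\sum\partial^\alpha h_\alpha$ is closed in $\Omega$. Thus $\diff F$ is supported in $\partial\Omega$. By Remark~\ref{rem:outer} and \eqref{eq:dual}, we have to prove
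\begin{equation}\label{eq:goal}
 \sum_\lambda\Big|\int u\wedge\PP_\lambda^{\ell'}F\Big|\lesssim r.
\end{equation}
From now on, $b_\lambda$ is the function of Lemma~\ref{lem:tube} with $g=h$.

\emph{Step 2: decomposition of $u$.} Let $\phi\in C_0^\infty(B)$ be even, with integral one and with vanishing moments of orders $1,\dots,k+1$. Put
\[
 \phi_\eps=\eps^{-n}\phi(\cdot/\eps),\qquad U_\eps(x)=\int\phi(z)\,z\ipd u(x-\eps z)\diff z.
\]
Then $|U_\eps|\lesssim\eps^k\osc_\eps u$ and $\|U_\eps\|_p\lesssim\eps^k$. Since $\diff u=0$, Cartan's formula gives $\partial_\eps(\phi_\eps*u)=-\diff U_\eps$. Hence
\[
 u=u_r+2\int_0^r\phi_\eps*\diff U_\eps\diff\eps,\qquad u_r=\phi_r*\phi_r*u.
\]
The form $u_r$ is supported in $B_{3r}$, with $|u_r|_{k,p}+r|u_r|_{k+1,p}\lesssim1$. By \eqref{eq:out}, \eqref{eq:block} and \eqref{eq:small}, it contributes $\lesssim\sum\lambda^{-1}\lesssim r$ to \eqref{eq:goal}. After an integration by parts, we are left with
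\[
 \sum_\lambda\int_0^r\Big|\int U_\eps\wedge\phi_\eps*\diff\PP_\lambda^{\ell'}F\Big|\diff\eps.
\]
By \eqref{eq:homot}, $\diff\PP_\lambda^{\ell'}F=\nu_\lambda-\mu_\lambda$, where $\nu_\lambda=[s^{\ell'}A_sF]_{s=\lambda/2}^{s=\lambda}$ and $\mu_\lambda=\PP_\lambda^{\ell'+1}\diff F$. In $s^{\ell'}A_sF=s^m\sum\partial^\alpha A_sh_\alpha$ we can let the derivatives fall on $\theta$ or on $\phi_\eps$. This gives
\[
 \|\phi_\eps*\nu_\lambda\|_q\lesssim\lambda^{-1}\min\{\lambda,\eps^{-1}\}^{k+1}.
\]
So the terms with $\nu_\lambda$ contribute $\lesssim\sum\lambda^{-1}\log(8r\lambda)\lesssim r$.

\emph{Step 3: the terms with $\mu_\lambda$.} Write $\eps=a/\lambda$. The form $\mu_\lambda$ vanishes outside $E_\lambda$. By Lemma~\ref{lem:E}, $U_\eps$ and $\phi_\eps*\mu_\lambda$ have disjoint supports if $a<1/8$.

The coefficients of $\diff F$ are sums of derivatives of $h$ of order $k+2$, and $\ell'+1=m+k+2$. On the one hand, \eqref{eq:block} gives $|\mu_\lambda|\lesssim\lambda^{k+1}1_{E_\lambda}b_\lambda$ in $B_{3r}$. On the other hand, by \eqref{eq:comm}, $\mu_\lambda$ is a sum of derivatives of order $k+2$ of $P_\lambda^mh$ and of order $k+1$ of $L_\lambda^mh$. In $B_{3r}$ these functions are $\lesssim\lambda^{-1}b_\lambda$ and $\lesssim\lambda^mH_\lambda h$, respectively. Set $X_\lambda=M(1_{E_\lambda}b_\lambda)$ and $Y_\lambda=Mb_\lambda$. For $\eps\leq r$ we obtain, on the support of $U_\eps$,
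\[
 \eps^{k+1}|\phi_\eps*\mu_\lambda|\lesssim\min\{a^{k+1}X_\lambda,\ a^{-1}Y_\lambda\}+\lambda^mMH_\lambda h.
\]
By \eqref{eq:small}, the last term again contributes $\lesssim\sum\lambda^{-1}\log(8r\lambda)\lesssim r$. It remains to show that $\int_{1/8}^\infty\Theta(a)\frac{\diff a}a\lesssim r$, where
\[
 \Theta(a)=\sum_\lambda\int_{\dist(x,E_\lambda)\leq a/\lambda}(\lambda/a)^k|U_{a/\lambda}|\min\{a^{k+1}X_\lambda,\ a^{-1}Y_\lambda\}\diff x.
\]

If $k\geq1$, we use the second entry of the minimum. H\"older's inequality, Lemma~\ref{lem:osc} and \eqref{eq:Hc} give $\Theta(a)\lesssim a^{-1}(\log16a)^{1/p}r$, which suffices.

If $k=0$, we bound the minimum by $a^{2\delta-1}X_\lambda^\delta Y_\lambda^{1-\delta}$. Define $q_1$ by $\delta/q_1+(1-\delta)/q=1/2$. For $\delta=1/2$ we have $q_1=q'$, so we may fix $\delta<1/2$ with $1<q_1<\infty$. By H\"older's inequality in $\lambda$ and in $x$,
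\[
 \Theta(a)\leq a^{2\delta-1}\|(U_{a/\lambda})\|_{L^p(\ell^2)}\|(X_\lambda)\|_{L^q(\ell^{q_1})}^\delta\|(Y_\lambda)\|_{L^q(\ell^q)}^{1-\delta}.
\]
The kernel $z\phi(z)$ has mean zero, so the first norm is $\lesssim1$, uniformly in $a$, by the Littlewood--Paley inequality. The third norm is $\lesssim r$ by \eqref{eq:Hc}. For the second, the Fefferman--Stein inequality and Lemma~\ref{lem:E} give
\[
 \|(X_\lambda)\|_{L^q(\ell^{q_1})}\lesssim\|(1_{E_\lambda}b_\lambda)\|_{L^q(\ell^{q_1})}\lesssim\|(b_\lambda)\|_{L^q(\ell^q)}\lesssim r.
\]
Thus $\Theta(a)\lesssim a^{2\delta-1}r$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The best constant}

Collecting the last three propositions we arrive at our third main result.

\begin{theorem}[optimal right inverses]\label{thm:best}
Let $k\in\mathbb N_0$, $1<p<\infty$ and $1\leq R\leq V\leq R^n$. Then
\begin{align*}
 \sup_{\Omega\in\calS(R,V)}\Gamma_\PP(\Omega)&\approx K_{n/p-\ell-k}(R,V),&&2\leq\ell\leq n-1,\\
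 \sup_{\Omega\in\calS(R,V)}\Gamma_\BB(\Omega)&\approx K_{\ell+k-n/p}(R,V),&&2\leq\ell\leq n.
\end{align*}
The upper bounds hold for all $\ell\in\{1,\dots,n\}$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:P} and~\ref{thm:B} if $\sigma\neq1$, and from Propositions~\ref{prop:critP} and~\ref{prop:critB} if $\sigma=1$. The constants are always $\gtrsim1$, so for the lower bounds we may assume that $R$ is large. Take $r$ and $w$ as in \eqref{eq:choice}, with $w_*=30$; if $\sigma\leq1$, take instead $w=30$. Proposition~\ref{prop:cone}, with $t=r/w$, gives a domain in $\calS(R,V)$ whose constant is $\gtrsim rw^{\sigma-1}$. This is the claim for $\sigma\leq n$. For $\sigma>n$ we do the same in $\calS(V^{1/n},V)$.
\end{proof}

\begin{remark}[extreme degrees]\label{rem:extreme}
The restrictions on $\ell$ are needed. For $\ell=1$, both $\Gamma_\PP$ and $\Gamma_\BB$ are $\approx1$. For $\ell=n$ and $k=0$, the gradient of the Newtonian potential of $1_\Omega u$ shows that $\Gamma_\PP\approx1$. The only worst case order that we leave undetermined is that of $\Gamma_\PP$ for $\ell=n$ and $k\geq1$, where we prove only the upper bound $R$.
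\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:osc}}\label{app}

Let $G=M(|\nabla^ku|)$ and $f_\eps=\min\{\eps^{-k}|u|,G\}$. For a ball $D$ of radius $\approx\eps$ set $g_D=\avg_D|\nabla^ku|$, so that $g_D\lesssim G$ on $D$. The averaged Taylor polynomial $\varpi_D$ of degree less than $k$ satisfies
\[
 |u(y)-\varpi_D(y)|\lesssim\int_D|y-z|^{k-n}|\nabla^ku(z)|\diff z
\]
at every Lebesgue point $y\in D$; see \cite[Chapter 4]{BS}. Therefore
\begin{equation}\label{eq:Taylor}
 \avg_D|u-\varpi_D|\lesssim\eps^kg_D,\qquad|u-\varpi_D|\lesssim\eps^kG\quad\text{in }D.
\end{equation}

We first claim that $\osc_\eps u(x)\lesssim\avg_Df_\eps$ for $D=B(x,\eps)$. Let $Y=\{y\in D:|u(y)|\leq\eps^kg_D\}$. If $|Y|\leq|D|/2$, then $f_\eps\gtrsim g_D$ on half of $D$, and the claim follows from $\osc_\eps u(x)\lesssim g_D$. Otherwise we use that the maximum of a polynomial of fixed degree over $D$ is controlled by its average over any subset of half the measure. By \eqref{eq:Taylor}, $\sup_D|\varpi_D|\lesssim\avg_Y|\varpi_D|\lesssim\eps^kg_D$, and so $|u|\lesssim\eps^kG$ in $D$. Hence $\eps^{-k}|u|\lesssim f_\eps$ in $D$, and the claim follows with $\varpi=0$.

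By the claim and Jensen's inequality, the sum in the lemma is bounded by a constant times
\begin{equation}\label{eq:sumf}
 \int\sum_{\lambda:\ \dist(y,E_\lambda)\leq2a/\lambda}f_{a/\lambda}(y)^p\diff y.
\end{equation}
Let $\lambda$ appear in the inner sum, and let $\eps=a/\lambda$. Then $y\in D=B(x,3\eps)$ for some $x\in E_\lambda$. By Lemma~\ref{lem:E}, $u$ vanishes on $D'=B(x,\eps/(4a))\subset D$. Thus
\[
 \sup_D|\varpi_D|\lesssim a^k\avg_{D'}|u-\varpi_D|\lesssim a^{k+n}\eps^kg_D,
\]
and \eqref{eq:Taylor} gives $\eps^{-k}|u(y)|\lesssim a^{k+n}G(y)$.

Since $k\geq1$, the numbers $(\lambda/a)^k|u(y)|$ form a geometric sequence in $\lambda$. The terms of the inner sum for which this number is at most $G(y)$ add up to $\lesssim G(y)^p$. By the last estimate there are $\lesssim\log(16a)$ other terms, each equal to $G(y)^p$. Hence \eqref{eq:sumf} is $\lesssim\log(16a)\|G\|_p^p\lesssim\log(16a)|u|_{k,p}^p$. \qed

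\end{document}
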